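# An equivalence theorem for universally optimal designs with correlated observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study designs that minimize, in the Loewner ordering, the covariance matrix of the least squares estimator in a linear model with correlated errors. Dette, Pepelyshev and Zhigljavsky (2013) gave a sufficient condition and a weaker necessary condition for this property. We prove a condition that is both necessary and sufficient, for bounded and for singular kernels. On a connected design space, with at least two parameters and under a mild assumption on the regression functions, it says that a design is universally optimal if and only if its least squares estimator is the best linear unbiased estimator based on the whole trajectory. The assumption cannot be removed, and without it the problem of recognizing universally optimal designs is coNP-hard. As an application, we determine all strictly positive definite stationary kernels for which polynomial regression of degree at least two has a universally optimal design. Up to a polynomial term, they are the power kernels and the logarithmic kernel.

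*AMS subject classifications.* Primary 62K05; secondary 31A10, 45C05.

*Key words.* Universal optimality, correlated observations, BLUE, energy, copositivity, Gegenbauer polynomials.

## 1. Introduction

Let observations follow the linear model

$$y(x)=\theta^Tf(x)+\varepsilon(x),\qquad x\in\mathcal X, \tag{1.1}$$

where $\mathcal X\subset\mathbb R^d$ is compact, $f=(f_1,\dots,f_m)^T$ has continuous and linearly independent components, and $\varepsilon$ is a centered field with covariance kernel $K$. A design is a probability measure $\xi$ on $\mathcal X$. The ordinary least squares estimator (LSE) under $\xi$ has covariance matrix $D(\xi)=M^{-1}(\xi)B(\xi)M^{-1}(\xi)$, where

$$M(\xi)=\int ff^T\,d\xi,\qquad B(\xi)=\iint K(x,u)f(x)f^T(u)\,\xi(dx)\xi(du).$$

The design $\xi$ is *universally optimal* if $D(\xi)\le D(\eta)$ in the Loewner ordering for every design $\eta$.

The asymptotic approach to design with correlated errors goes back to Sacks and Ylvisaker (1966) and Bickel and Herzberg (1979). For the location model the criterion is convex, and optimal designs are well understood; see Näther (1985) and Zhigljavsky, Dette and Pepelyshev (2010). For several parameters convexity is lost. Dette, Pepelyshev and Zhigljavsky (2013), cited below as DPZ, introduced the function

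$$g(x)=\int K(x,u)f(u)\,\xi(du)-B(\xi)M^{-1}(\xi)f(x) \tag{1.2}$$

and proved the following in their Theorem 3.3.

* If $g\equiv0$, then $\xi$ is universally optimal.
* If $\xi$ is universally optimal, then $g=\gamma f$ for a function $\gamma\ge0$ that vanishes on the support of $\xi$.

The two conditions do not match. The concluding section of DPZ describes $g\equiv0$ as necessary, but this does not follow from their theorem, and their own example shows that it fails for $m=1$.

Later work has taken other directions. Dette, Pepelyshev and Zhigljavsky (2014) study nearly universally optimal designs. Dette, Pepelyshev and Zhigljavsky (2016) and Dette, Konstantinou and Zhigljavsky (2017) modify the estimator so that it approaches the best linear unbiased estimator (BLUE), and Pázman, Hainy and Müller (2022) give a convex relaxation of the design problem for the BLUE. The identity $g\equiv0$ is known to characterize the case where the LSE is the BLUE; see Grenander (1950), Kruskal (1968) and Dette, Pepelyshev and Zhigljavsky (2019). We know of no earlier result deciding whether a design that beats all other *designs* must also beat all other *linear unbiased estimators*.

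In this paper we answer this question. Section 2 fixes the notation. Section 3 contains the main result, Theorem 3.1, which gives a necessary and sufficient condition for universal optimality. For $m\ge2$ and the usual regression models the condition is $g=0$. The first-order argument of DPZ cannot give this, since their necessary condition is not sufficient (Example 3.1). We use instead a second-order perturbation that reverses the sign of the estimator on a thin wedge, and we average over the position of the wedge. Theorems 3.3 and 3.4 show that our assumption on the model cannot be dropped. In Section 4 we classify the stationary kernels that admit a universally optimal design for polynomial regression. Section 5 concludes, and some proofs are deferred to the Appendix.

## 2. Preliminaries

### 2.1. Kernels and energy

As in DPZ, we assume $f(x)\ne0$ for all $x\in\mathcal X$, and we allow singular kernels. The kernel $K:\mathcal X^2\to(-\infty,+\infty]$ is symmetric, continuous in the extended sense, and finite off the diagonal. In particular it is bounded below. We put $\langle\mu,\nu\rangle=\iint K\,d\mu\,d\nu$ and assume that

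$$2\langle\eta,\eta'\rangle\le\langle\eta,\eta\rangle+\langle\eta',\eta'\rangle \tag{2.1}$$

for all finite positive measures $\eta,\eta'$. This holds for continuous covariance kernels and their increasing limits.

We use the language of potential theory [Fuglede (1960)]. Let $\mathcal E_+$ be the convex cone of finite positive measures with $\langle\eta,\eta\rangle<\infty$, and let $\mathcal E$ be the space of signed measures $\mu$ with $|\mu|\in\mathcal E_+$. On $\mathcal E$ the form $\langle\cdot,\cdot\rangle$ is given by absolutely convergent integrals and is nonnegative definite. We write $\|\mu\|^2=\langle\mu,\mu\rangle$. The *potential* of $\mu$ is the function $\int K(\cdot,u)\mu(du)$.

A Borel set is *polar* if it is null for every $\eta\in\mathcal E_+$. A property holds *quasi-everywhere* (q.e.) if it holds outside a polar set. **For bounded kernels only the empty set is polar, so "q.e." means "everywhere."**

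The set $\Xi$ of designs consists of the probability measures $\xi\in\mathcal E_+$ with nonsingular $M(\xi)$. For $\xi\in\Xi$, the function (1.2) is defined q.e. and is integrable with respect to every measure in $\mathcal E$. It satisfies

$$\int gf^T\,d\xi=0. \tag{2.2}$$

### 2.2. A quadratic form associated with a design

For $c\in\mathbb R^m$ put $\ell_c=c^Tf$. For fixed $\xi\in\Xi$ define on $\mathcal E$

$$L(\mu,\nu)=\langle\mu,\nu\rangle-\Big(\int f\,d\mu\Big)^TD(\xi)\Big(\int f\,d\nu\Big),\qquad L(\mu)=L(\mu,\mu).$$

The estimator $\int y\,d\mu$ has variance $\|\mu\|^2$, and $L(\mu)$ is its excess over the variance of the LSE of the same linear function of $\theta$. Thus the LSE under $\xi$ is the BLUE precisely when $L\ge0$ on $\mathcal E$. Directly from the definitions,

$$L(\mu)\le\|\mu\|^2,\qquad L(\ell_c\xi,\mu)=\int c^Tg\,d\mu,\qquad L(\ell_c\xi)=0. \tag{2.3}$$

If $c=M^{-1}(\xi)\int f\,d\mu$, then $\nu=\mu-\ell_c\xi$ satisfies $\int f\,d\nu=0$, so $L(\nu)=\|\nu\|^2$. Expanding $L(\nu)$ by (2.3) gives

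$$L(\mu)=\|\mu-\ell_c\xi\|^2+2\int c^Tg\,d\mu . \tag{2.4}$$

### 2.3. Classes of design points

Write $x\sim y$ if $f(x)$ and $f(y)$ are proportional. The equivalence classes are closed sets, which we call simply *classes*.

* A class $F$ is *free* if some $\ell_a$ is nonzero on $F$ and vanishes outside $F$.
* A class is *exceptional* if it is not free and contains more than one point.

There are at most $m$ free classes, and each is both open and closed. If $m=1$, then $\mathcal X$ is a single free class. If $m\ge2$ and $\mathcal X$ is connected, there is no free class. Our assumption on the model is the following.

**(H)** *Every open subset of $\mathcal X$ that is covered by a polar set and countably many exceptional classes is polar.*

Condition (H) holds in each of the following cases.

1. The vectors $f(x)$ and $f(y)$ are never proportional for $x\neq y$. Then there are no exceptional classes.
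2. The kernel is bounded and all exceptional classes have empty interior in $\mathcal X$. By Baire's theorem, this is equivalent to (H) for bounded kernels.
3. $\mathcal X$ is the closure of a connected open set $O$, the function $f$ is real analytic on $O$, and Lebesgue measure on $O$ has finite energy. Then polar sets and, for $m\ge2$, all classes meet $O$ in Lebesgue null sets.

## 3. Characterizations of universal optimality

### 3.1. The equivalence theorem

**Theorem 3.1.** *Assume (H). A design $\xi\in\Xi$ is universally optimal if and only if $g=\gamma f$ q.e. for a Borel function $\gamma\ge0$ that vanishes outside the free classes.*

For $m=1$, this says that the necessary condition of DPZ is sufficient. In the multiparameter case it says that their sufficient condition is necessary.

**Corollary 3.1.** *Assume that (H) holds and that there is no free class. The latter is automatic if $m\ge2$ and $\mathcal X$ is connected. For $\xi\in\Xi$ the following are equivalent:*

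(i) *$\xi$ is universally optimal;*

(ii) *$g=0$ q.e.;*

(iii) *the LSE under $\xi$ is the BLUE based on the whole trajectory.*

*Proof.* Theorem 3.1 gives (i) ⇒ (ii), identity (2.4) gives (ii) ⇒ (iii), and (iii) ⇒ (i) because every LSE is linear and unbiased. ∎

Theorem 3.1 will be deduced from the next result, which does not assume (H) and strengthens both parts of Theorem 3.3 of DPZ. Let $H_\xi$ denote the union of the classes of positive $\xi$-measure. There are at most countably many such classes.

**Theorem 3.2.** *Let $\xi\in\Xi$.*

(a) *If $g=\gamma f$ q.e., where $\gamma\ge0$ vanishes outside the free classes, then $\xi$ is universally optimal.*

(b) *If $\xi$ is universally optimal, then $g=\gamma f$ q.e., where $\gamma\ge0$, $\gamma=0$ $\xi$-a.e., and $\gamma=0$ q.e. outside $H_\xi$.*

Call $\mu\in\mathcal E$ *separable* if, for some $a\in\mathbb R^m$, the measure $\ell_a\mu$ is nonnegative and $|\mu|\{\ell_a=0\}=0$. On a single class all the functions $\ell_c$ are multiples of one nonvanishing function. Therefore

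$$\text{if $\mu$ is separable, then each $\ell_c\mu$ has constant sign on each class.} \tag{3.1}$$

The following copositivity criterion holds in every model. It is proved in the Appendix.

**Lemma 3.1.** *A design $\xi\in\Xi$ is universally optimal if and only if $L(\mu)\ge0$ for all separable $\mu$.*

*Proof of Theorem 3.2.* (a) Let $\mu$ be separable and let $c=M^{-1}(\xi)\int f\,d\mu$. By (2.4) and Lemma 3.1, it suffices to show that $\ell_c\mu\ge0$ on every free class $F$. Choose $\ell_a$ nonzero on $F$ and zero elsewhere. On $F$ we have $\ell_c=\kappa\ell_a$ for some constant $\kappa$, and

$$\int_F\ell_c\,d\mu=\kappa\int\ell_a\,d\mu=\kappa\,a^TM(\xi)c=\kappa^2\int_F\ell_a^2\,d\xi\ge0 .$$

By (3.1), the measure $\ell_c\mu$ is nonnegative on $F$.

(b) *Step 1: the first-order condition.* This step follows DPZ. For $\eta\in\mathcal E_+$ and $t>0$, the measure $\ell_c(\xi+t\eta)$ is separable. Hence

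$$0\le 2t\int(c^Tf)(c^Tg)\,d\eta+t^2L(\ell_c\eta).$$

Divide by $t$ and let $t\downarrow0$. Since $\mathcal E_+$ is closed under restriction to Borel sets, $(c^Tf)(c^Tg)\ge0$ q.e. Taking rational $c$ and using continuity in $c$, we find one polar set outside which this holds for all $c$.

At such a point, take $c=c_0+tf$ with $c_0\perp f$, and let $t\to0$ from both sides. This gives $c_0^Tg=0$. Thus $g=\gamma f$ with $\gamma\ge0$. We set $\gamma=0$ on the remaining polar set. By (2.2), $\gamma=0$ $\xi$-a.e.

*Step 2: reversing the sign on a wedge.* Let $a,c\in\mathbb R^m$ with $\xi\{\ell_a=0\}=0$, and put $W=\{\ell_a\ell_c<0\}$. For $\eta\in\mathcal E_+$ and $t>0$, consider

$$\mu=\ell_c\xi-\ell_c1_W(\xi+t\eta)=\ell_c1_{\mathcal X\setminus W}\,\xi-t\,\ell_c1_W\,\eta .$$

Both terms on the right, taken with their signs, have the sign of $\ell_a$. Neither charges $\{\ell_a=0\}$. So $\mu$ is separable. By Lemma 3.1, (2.3) and Step 1,

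$$0\le L(\mu)\le-2t\int_W\gamma\ell_c^2\,d\eta+\big(\|\ell_c1_W\xi\|+t\|\ell_c1_W\eta\|\big)^2 .$$

Dividing by $2t$ and taking the infimum over $t>0$, we obtain

$$\int_W\gamma\ell_c^2\,d\eta\le2\,\|\ell_c1_W\xi\|\,\|\ell_c1_W\eta\|. \tag{3.2}$$

*Step 3: projection to a plane.* Let $\eta\in\mathcal E_+$ be nonzero with $\eta(H_\xi)=0$. We have to show that $\gamma=0$ $\eta$-a.e.

For $(\eta\otimes\xi)$-almost every $(x,y)$, the vectors $f(x)$ and $f(y)$ are linearly independent. For such a pair, $\det(Af(x),Af(y))$ is a nonzero polynomial in the entries of the $2\times m$ matrix $A$. By Fubini's theorem we can therefore fix $A$ such that

$$\det(Af(x),Af(y))\ne0\qquad\text{for $(\eta\otimes\xi)$-almost every }(x,y). \tag{3.3}$$

Write $Af=r\,(\cos\varphi,\sin\varphi)^T$, where $r$ is a bounded real Borel function and $\varphi$ is a Borel function with values in $[0,\pi)$. We identify $[0,\pi)$ with the circle $\mathbb T=\mathbb R/\pi\mathbb Z$. By (3.3), $r\neq0$ a.e. with respect to both $\xi$ and $\eta$.

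Let $N\subset\mathbb T$ be the countable set of atoms of $\xi\circ\varphi^{-1}$. Again by (3.3), $\eta\{\varphi\in N\}=0$. By inner regularity, it is enough to treat the restrictions of $\eta$ to the sets $\{\varphi\in C\}$ with $C\subset\mathbb T\setminus N$ compact. So assume that $\varphi\in C$ $\eta$-a.e.

*Step 4: averaging over wedges.* For real $s$, the function $\ell^s=r\sin(\varphi-s)$ is a linear combination of $f_1,\dots,f_m$. Fix $0<\delta<\pi/2$ and put

$$W_s=\{\ell^s\ell^{s+\delta}<0\}=\{r\ne0,\ \varphi\in(s,s+\delta)\bmod\pi\},\qquad u_s=\ell^s1_{W_s}.$$

We have $\xi\{\ell^{s+\delta}=0\}=0$ for all but countably many $s$. Hence, by (3.2), for almost every $s$,

$$\int\gamma u_s^2\,d\eta\le2\|u_s\xi\|\,\|u_s\eta\|. \tag{3.4}$$

Let $S$ be the set of $s\in[0,\pi)$ for which the arc $(s,s+\delta)$ meets $C$. For $s\notin S$ the left side of (3.4) is zero.

Put $\kappa_\delta=\int_0^\delta\sin^2t\,dt$ and $R=\sup|r|$. Then $\int_0^\pi u_s(x)^2ds=\kappa_\delta r(x)^2$ for every $x$. By the Cauchy–Schwarz inequality,

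$$\int_S|u_s(x)u_s(y)|\,ds\le\kappa_\delta R^2\,1_{\Delta_\delta}(x,y),$$

where

$$\Delta_\delta=\{(x,y):\operatorname{dist}(\varphi(x),\varphi(y))<\delta,\ \operatorname{dist}(\varphi(x),C)<\delta\}.$$

Integrate (3.4) over $S$, apply the Cauchy–Schwarz inequality in $s$, and cancel $\kappa_\delta$. The result is

$$\int\gamma r^2\,d\eta\le2R^2\Big(\iint_{\Delta_\delta}|K|\,d\xi\,d\xi\Big)^{1/2}\Big(\iint|K|\,d\eta\,d\eta\Big)^{1/2}.$$

As $\delta\downarrow0$, the sets $\Delta_\delta$ decrease to $\{\varphi(x)=\varphi(y)\in C\}$. This set is $(\xi\otimes\xi)$-null, because $C$ contains no atom of $\xi\circ\varphi^{-1}$. By dominated convergence the right side tends to zero. Hence $\gamma=0$ $\eta$-a.e. ∎

*Proof of Theorem 3.1.* Sufficiency is Theorem 3.2(a). Let $\xi$ be universally optimal, and take $\gamma$ from Theorem 3.2(b). Let $E$ be the set of points outside the free classes at which $g=\gamma f$ and $\gamma>0$. We show that $E$ is polar.

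Fix $x_0\in E$ and put $c=f(x_0)$. Choose an open neighborhood $V$ of $x_0$ that avoids the free classes and on which $\ell_c>0$. For $x\in V$ define

$$\Psi(x)=\int_VK(x,u)\ell_c(u)\,\xi(du)+\int_{\mathcal X\setminus V}K(x,u)\ell_c(u)\,\xi(du)-c^TB(\xi)M^{-1}(\xi)f(x).$$

The first term is lower semicontinuous by Fatou's lemma, and the other two are continuous on $V$. Moreover, $\Psi=c^Tg$ wherever $g$ is defined. Hence $U=\{x\in V:\Psi(x)>0\}$ is an open neighborhood of $x_0$, and $\gamma>0$ q.e. on $U$.

By Theorem 3.2(b), $U$ is covered by a polar set and countably many classes of positive $\xi$-measure. No point of $U$ is an atom of $\xi$, since $\gamma=0$ $\xi$-a.e. So those of these classes that meet $U$ are exceptional, and $U$ is polar by (H). Countably many such sets $U$ cover $E$. Thus $E$ is polar, and we may redefine $\gamma$ to be zero outside the free classes. ∎

**Remark 3.1.** Continuity of $K$ was used only in the last proof, and it is not needed there if the model has no exceptional classes. For such models Theorem 3.1 holds for every symmetric Borel kernel that is bounded below and satisfies (2.1). This includes kernels with a nugget effect.

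**Example 3.1.** Let $f(x)=(1,x)^T$ on $[-1,1]$, let $K(x,u)=(2-x^2)(2-u^2)(1+xu)$, and let $\xi$ put mass $1/2$ at each of $\pm1$. Then $M(\xi)=B(\xi)=I$ and $g(x)=(1-x^2)f(x)$. The necessary condition of DPZ is satisfied, but by Corollary 3.1 the design is not universally optimal. Indeed, the LSE of $\theta_1+2\theta_2$ has variance $5$ under $\xi$. Under a design supported on $\{0,1\}$ it equals $2y(1)-y(0)$ and has variance $4$.

### 3.2. The role of condition (H)

One might hope for a criterion in terms of $g$ that is valid in every model. There is none.

**Theorem 3.3.** *Suppose that some exceptional class has at least two interior points. Then there are a design $\xi$ and bounded continuous covariance kernels $K_0,K_1$ that give the same $D(\xi)$ and the same function $g$, such that $\xi$ is universally optimal for $K_1$ but not for $K_0$.*

*Proof.* Let $x_0\neq x_1$ be interior points of the exceptional class $F$. Choose $x_2,\dots,x_m$ so that $f(x_1),\dots,f(x_m)$ is a basis. After a linear change of parameters, $f(x_j)=e_j$ is the $j$th unit vector, and so $f=f_1e_1$ on $F$. Let $\xi$ be uniform on $\{x_1,\dots,x_m\}$.

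Choose continuous functions $\psi,\chi:\mathcal X\to[0,1]$ that vanish outside $F$, with $\psi(x_0)=\chi(x_1)=1$ and $\psi(x_1)=0$. The functions $u=\psi f_1$ and $v=(1-\chi)f_1$ vanish on the support of $\xi$. For $s\in\{0,1\}$ define

$$K_s(x,y)=\big(f(x)+u(x)e_1\big)^T\big(f(y)+u(y)e_1\big)+s\,v(x)v(y).$$

For both kernels, $D(\xi)=I$ and $g=\psi f/m$. Put $U=\int u\,d\mu$, $V=\int v\,d\mu$ and $Z=\int\chi f_1\,d\mu$. Then $\int f_1\,d\mu=V+Z$, and

$$L(\mu)=2U(V+Z)+U^2+sV^2 .$$

If $\mu$ is separable, then $UZ\ge0$ by (3.1). For $s=1$ we get $L(\mu)=(U+V)^2+2UZ\ge0$, so $\xi$ is universally optimal by Lemma 3.1.

Now let $s=0$. Since $F$ is not free, there is $z\notin F$ with $f_1(z)\ne0$. The vectors $f(x_0)$ and $f(z)$ are linearly independent, so every signed measure on $\{x_0,z\}$ is separable. We can choose one with $U=1$ and $\int f_1\,d\mu=-1$, and then $L(\mu)=-1$. ∎

If $\mathcal X$ is finite or has no isolated points, an exceptional class with nonempty interior has two interior points. For these design spaces and bounded kernels, therefore, *$\xi$ and $g$ determine universal optimality for all kernels if and only if (H) holds.*

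When (H) fails, Lemma 3.1 remains an exact criterion. The next result, proved in the Appendix, shows that it cannot be replaced by one that is checkable in polynomial time, unless P = NP.

**Theorem 3.4.** *Given a finite design space and rational $f$, $K$ and $\xi$, it is coNP-hard to decide whether $\xi$ is universally optimal. This remains true when $K$ is a positive definite matrix and $g$ satisfies all the conditions of Theorem 3.2(b).*

## 4. Polynomial regression with stationary errors

### 4.1. The classification

Let $\mathcal X=[-1,1]$, $f(x)=(1,x,\dots,x^n)^T$ and $K(x,u)=\rho(x-u)$, where $\rho$ is even and integrable on $[-2,2]$. Lebesgue measure then has finite energy, so polar sets are Lebesgue null. We call $K$ *strictly positive definite* if $\|\mu\|>0$ for every nonzero $\mu\in\mathcal E$. Put

$$\rho_\alpha(t)=\frac{|t|^{-\alpha}-1}{\alpha}\quad(\alpha\neq0),\qquad\rho_0(t)=-\ln|t|,\qquad w_\alpha(x)=(1-x^2)^{(\alpha-1)/2}.$$

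Theorems 4.5 and 4.6 of DPZ provide universally optimal designs for the logarithmic kernel and for the power kernels with $0<\alpha<1$. Corollary 3.1 allows us to prove a converse.

**Theorem 4.1.** *Let $n\ge2$ and let $K$ be strictly positive definite. A universally optimal design exists if and only if*

$$\rho=\beta\rho_\alpha+q\quad\text{on }[-2,2], \tag{4.1}$$

*where $-1<\alpha<1$, $\beta>0$, and $q$ is an even polynomial of degree at most $n$. In that case the universally optimal design is unique, and its density is proportional to $w_\alpha$.*

Let $\mathcal P_j$ denote the polynomials of degree at most $j$. For $\alpha>-1$, let $Q_j$ be the monic orthogonal polynomials for the weight $w=w_\alpha$. For an even integrable function $k$ on $[-2,2]$, define

$$S_kp(x)=\int_{-1}^1k(x-u)p(u)w(u)\,du\qquad\text{for almost all }x\in(-1,1).$$

We extend kernels by zero outside $[-2,2]$ and repeatedly use the identity $(k*v)'=k*v'$ for distributions on $\mathbb R$. The next two lemmas are proved in the Appendix. For $k=\rho_\alpha$ they yield spectral relations due to Pólya and Szegő (1931).

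**Lemma 4.1.** *Let $\alpha>-1$ and $\iint|k(x-u)|w(x)w(u)\,dx\,du<\infty$. Suppose that $S_k1$ is constant and that $S_k\mathcal P_n\subset\mathcal P_n$ for some $n\ge1$. Then $S_kQ_j=\lambda_jQ_j$ for all $j\ge0$, where*

$$\lambda_{j+1}=\frac{j+\alpha}{j+1}\,\lambda_j\qquad(j\ge1). \tag{4.2}$$

*If $\lambda_0=\lambda_1=0$, then $k=0$ a.e.*

**Lemma 4.2.** *If $|\alpha|<1$ and $k=\rho_\alpha$, then $S_k1$ is a finite constant and $S_kx=\pi x/\cos(\pi\alpha/2)$.*

*Proof of Theorem 4.1. Sufficiency.* Assume (4.1), and let $\xi$ have density proportional to $w_\alpha$. By Lemma 4.2, $\xi$ has finite energy. By both lemmas, and because $\deg q\le n$, the potential of $p\xi$ agrees a.e. with an element of $\mathcal P_n$ for every $p\in\mathcal P_n$.

This potential is continuous on $(-1,1)$. If $\alpha<0$ it is continuous on $[-1,1]$, and if $\alpha\geq0$ the endpoints are polar. Thus $\int K(\cdot,u)f(u)\xi(du)=\Lambda f$ q.e. for some matrix $\Lambda$. Integration against $f^T\xi$ gives $\Lambda=B(\xi)M^{-1}(\xi)$. Hence $g=0$ q.e., and $\xi$ is universally optimal.

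*Necessity.* Let $\xi$ be universally optimal. By Corollary 3.1, for each $p\in\mathcal P_n$ the potential of $p\xi$ equals a polynomial $Tp\in\mathcal P_n$ q.e. If $Tp=0$, then $\|p\xi\|=0$, so $p\xi=0$, and $p=0$ because $M(\xi)$ is nonsingular. Thus $T$ is a bijection of $\mathcal P_n$. A measure in $\mathcal E$ is determined by its potential, by strict positive definiteness. Consequently,

$$\text{every $\mu\in\mathcal E$ whose potential lies q.e. in $\mathcal P_n$ belongs to $\mathcal P_n\xi$.} \tag{4.3}$$

*Step 1: the support contains $\pm1$.* Let $\nu\in\mathcal P_n\xi$ have potential $1$. If an endpoint were not in the support of $\xi$, a small nontrivial translate $\nu'$ of $\nu$ would be supported in $\mathcal X$. Then

$$\langle\nu,\nu'\rangle=\nu'(\mathcal X)=\nu(\mathcal X)=\|\nu\|^2=\|\nu'\|^2 .$$

This gives $\nu=\nu'$, which is impossible for a nonzero compactly supported measure.

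*Step 2: a differential equation for $\xi$.* The space

$$\mathcal Z=\Big\{p\in\mathcal P_n:\int p\,d\xi=0,\ Tp\in\mathcal P_{n-1}\Big\}$$

has dimension at least $n-1$. For $p\in\mathcal Z$, put $v_p(x)=\int_{(-\infty,x]}p\,d\xi$. This function is bounded and vanishes outside $[-1,1]$, and $v_p'=p\xi$ on $\mathbb R$.

The measure $v_p\,dx$ has finite energy. Its potential $\rho*v_p$ is continuous and has derivative $Tp$ on $(-1,1)$, so it lies in $\mathcal P_n$. By (4.3), $v_p\,dx=\tilde p\,\xi$ for a unique $\tilde p\in\mathcal P_n$. The map $p\mapsto\tilde p$ is linear and injective.

Suppose that $\tilde p(1)\ne0$. On an open interval $J\subset\mathbb R$ around $1$ we then have $\xi=(v_p/\tilde p)\,dx$, and therefore $v_p'=(p/\tilde p)v_p$. Since $v_p$ vanishes to the right of $1$, this linear differential equation forces $v_p=0$ a.e. on $J$. Then $\xi(J)=0$, contrary to Step 1. So $\tilde p(1)=0$, and likewise $\tilde p(-1)=0$.

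Put $\sigma(x)=1-x^2$. We have shown that $p\mapsto\tilde p$ maps $\mathcal Z$ into $\sigma\mathcal P_{n-2}$. This space has dimension $n-1$, so the map is onto. In particular,

$$\sigma\xi=v\,dx,\qquad v'=\tau\xi,\qquad(x^{n-2}v)'\in\mathcal P_n\xi, \tag{4.4}$$

for some function $v$ and some $\tau\in\mathcal P_n$.

The support of $\xi$ has at least three points, so $\sigma\xi\neq0$. Since $\sigma\xi$ is absolutely continuous, the support is infinite, and polynomials that agree $\xi$-a.e. are equal. The last relation in (4.4) now gives $(x^{n-2})'\sigma+x^{n-2}\tau\in\mathcal P_n$. Hence $\deg\tau\le2$.

*Step 3: identification of $\xi$.* Let $\xi_1$ be any universally optimal design. By Corollary 3.1 and (4.3), $\xi_1=p\xi$ and $x^n\xi_1=p_1\xi$ with $p,p_1\in\mathcal P_n$. Then $x^np=p_1$, so $p$ is constant and $\xi_1=\xi$. This proves uniqueness.

The reflection of $\xi$ is also universally optimal, so $\xi$ is symmetric. Hence $\tau$ is odd, say $\tau(x)=-(\alpha+1)x$. Solving $v'=\tau v/\sigma$ on $(-1,1)$ gives $v=C\sigma^{(\alpha+1)/2}$ with $C>0$. Thus $\xi$ has density $Cw_\alpha$ on $(-1,1)$, and $\alpha>-1$ because $\xi$ is finite. It follows that $v$ is continuous on $\mathbb R$, so $v'=\tau\xi$ has no atoms. Since $\tau(\pm1)\neq0$, the design has no atoms at $\pm1$.

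*Step 4: identification of $\rho$.* We now know that $S_\rho\mathcal P_n\subset\mathcal P_n$. On even polynomials, the map $q\mapsto S_q1$ preserves parity and degree. So there is an even $q\in\mathcal P_n$ with $S_q1=S_\rho1$. The function $k=\rho-q$ satisfies the assumptions of Lemma 4.1, with $\lambda_0=0$.

For $j>n$ we have $S_qQ_j=0$, and hence

$$\lambda_j\int Q_j^2w\,dx=\|Q_jw\,dx\|^2>0 .$$

By (4.2), $\lambda_1>0$.

Suppose that $\alpha\ge1$. Then $w\le1$, and $\lambda_j\ge\lambda_1$ for all $j\geq 1$. The operator $\phi\mapsto w^{1/2}\,k*(w^{1/2}\phi)$ on $L^2(-1,1)$ has norm at most $\|k\|_{L^1}$, and it is Hilbert–Schmidt when $k$ is bounded. By approximation it is compact. But it has the orthogonal eigenfunctions $w^{1/2}Q_j$ with eigenvalues $\lambda_j\not\to0$, a contradiction. Hence $\alpha<1$.

By Lemma 4.2, we can choose $\beta>0$ and a constant $c_0$ such that $k-\beta\rho_\alpha-c_0$ has $\lambda_0=\lambda_1=0$. By Lemma 4.1 this function vanishes a.e., and (4.1) follows by continuity. ∎

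### 4.2. Consequences

**Corollary 4.1.** *Suppose that $K$ is strictly positive definite and that $\rho$ is finite with $\rho(0)-\rho(t)=O(|t|)$ as $t\to0$. Then polynomial regression of degree $n\ge2$ on $[-1,1]$ has no universally optimal design.*

*Proof.* A function of the form (4.1) is infinite at zero if $\alpha\ge0$. If $\alpha<0$, then $\rho(0)-\rho(t)$ has exact order $|t|^{|\alpha|}$, and $|\alpha|<1$. ∎

The corollary covers the exponential, Gaussian, triangular and spherical correlation functions, for all values of their scale parameters. These kernels are strictly positive definite because they have spectral densities.

**Example 4.1.** Some bounded kernels do admit universally optimal designs. Let $\rho(t)=C-|t|^s$ with $0<s<1$ and $C\ge2^s$, so that the errors have the increments of a fractional Brownian motion. By Pólya's criterion, $\max\{\rho,0\}$ is a covariance function with a spectral density. The design with density proportional to $(1-x^2)^{-(1+s)/2}$ is universally optimal for polynomial regression of every degree $n\ge2$.

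**Remark 4.1.** Both assumptions of Theorem 4.1 are needed. For $n=1$, the triangular kernels in Theorem 4.3 of DPZ give further examples. For the degenerate kernel $\rho(t)=\cos\omega t$ with $\omega\ge\pi(n+1)$, let $\xi$ be the $(n+1)$-fold convolution of the uniform distribution on $[-\pi/\omega,\pi/\omega]$. Its characteristic function has a zero of order $n+1$ at $\omega$, so $D(\xi)=0$.

## 5. Conclusions

Although the design problem for least squares estimation is not convex, universal optimality is characterized by a pointwise condition on $g$ whenever (H) holds. In the usual multiparameter models, a design is universally optimal only when least squares already attains the covariance matrix of the BLUE. This makes it possible to prove nonexistence, and it leads to the complete list of kernels in Theorem 4.1.

Without (H), the function $g$ does not in general decide the question, and the exact criterion of Lemma 3.1 is computationally hard. Our hardness proof lets the number of parameters grow, and we have not settled the complexity for fixed $m\ge2$. Corollary 3.1 applies to straight-line regression, but we do not have an explicit list of the stationary kernels that admit a universally optimal design in that model.

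## Appendix: Proofs of auxiliary results

*Proof of Lemma 3.1.* For $\eta\in\Xi$, $a\in\mathbb R^m$ and $c=M(\eta)a$, we have

$$L(\ell_a\eta)=c^T\big(D(\eta)-D(\xi)\big)c .$$

So $\xi$ is universally optimal if and only if $L(\ell_a\eta)\ge0$ for all $a$ and all $\eta\in\Xi$. The measures $\ell_a\eta$ are separable, which proves sufficiency.

Conversely, let $\xi$ be universally optimal and let $\mu$ be separable with vector $a$. For $\delta>0$, the measure

$$\eta_\delta=1_{\{|\ell_a|>\delta\}}\,|\ell_a|^{-1}|\mu|+\delta\xi$$

is a positive multiple of an element of $\Xi$. Moreover, $\ell_a\eta_\delta=1_{\{|\ell_a|>\delta\}}\mu+\delta\ell_a\xi$. By dominated convergence, $L(\mu)=\lim_{\delta\downarrow0}L(\ell_a\eta_\delta)\ge0$. ∎

*Proof of Theorem 3.4.* We reduce from the stable set problem. The link between that problem and copositivity is classical; see de Klerk and Pasechnik (2002), and Murty and Kabadi (1987) for the hardness of testing copositivity. Let $G$ be the adjacency matrix of a graph on $n$ vertices with stability number $s$. Motzkin and Straus (1965) proved that

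$$\min\Big\{b^T(I+G)b:\ b\ge0,\ \sum_jb_j=1\Big\}=1/s .$$

For an integer $k$ with $2\le k\le n$, put $A=(2k-1)(I+G)-2\cdot\mathbf 1\mathbf 1^T$. If $s\ge k$, then $b^TAb<0$ for some $b\ge0$. If $s<k$, then for all $b\ge0$,

$$b^TAb\ge\frac{(\sum_jb_j)^2}{k-1}\ge\frac{|b|^2}{k}.$$

The spectral norm of $A$ is at most $R=2n^2$. Put $N=kR^2+R$.

Let $m=n+1$, and let $\mathcal X$ consist of the points $x_0$ and $x_j,y_j,z_j$ for $j=1,\dots,n$. With unit vectors $e_0,\dots,e_n$, set

$$f(x_0)=e_0,\qquad f(x_j)=f(y_j)=e_j,\qquad f(z_j)=e_0+e_j .$$

Let $\xi$ be uniform on $\{x_0,\dots,x_n\}$. For a signed measure $\mu$, let $p,b,q\in\mathbb R^n$ collect its masses at the points $x_j$, $y_j$ and $z_j$, $j\ge1$. Then $\int f\,d\mu=(c_0,c)$, where $c_0=\mu\{x_0\}+\sum_jq_j$ and $c=p+b+q$.

Define $K$ by the positive definite quadratic form

$$\|\mu\|^2=c_0^2+|c+b|^2+b^T\big(A+(N-3)I\big)b+|q|^2/N .$$

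Then $D(\xi)=I$, and

$$L(\mu)=2p^Tb+b^TAb+|q+Nb|^2/N .$$

By (2.3), $g=f/m$ at the points $y_j$ and $g=0$ elsewhere. So the conditions of Theorem 3.2(b) hold.

Suppose that $s\ge k$. Take $b\ge0$ with $b^TAb<0$, put $q=-Nb$, and put no mass on $x_0,\dots,x_n$. This measure is separable with $a=(-2,1,\dots,1)^T$, and $L(\mu)<0$.

Suppose that $s<k$, and let $\mu$ be separable with vector $a$. Replacing $(\mu,a)$ by $(-\mu,-a)$ if necessary, we may assume that $a_0\le0$. By (3.1), $p_jb_j\ge0$ for all $j$. If $b_j<0$, then $a_j<0$, so $a_0+a_j<0$ and $q_j\le0$. Writing $b=b^+-b^-$ for the positive and negative parts, we obtain

$$L(\mu)\ge b^TAb+N|b^-|^2\ge\frac{|b^+|^2}{k}-2R|b^+||b^-|+kR^2|b^-|^2\ge0 .$$

By Lemma 3.1, $\xi$ is universally optimal exactly when $s<k$. All the data can be computed in polynomial time. ∎

*Proof of Lemma 4.1.* Write $S=S_k$ and $\sigma=1-x^2$. For $j\ge1$ put

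$$R_j=-\frac{\sigma Q_j'}{j(j+\alpha)} .$$

This polynomial has degree $j+1$ and leading coefficient $1/(j+\alpha)$. The differential equation of the Gegenbauer polynomials [Szegő (1975), Section 4.7] reads $(R_jw)'=Q_jw$. It holds on $\mathbb R$ when both sides are extended by zero, since $R_jw$ vanishes at $\pm1$. Therefore

$$(SR_j)'=SQ_j\quad\text{on }(-1,1). \tag{A.1}$$

Suppose that $S\mathcal P_j\subset\mathcal P_j$ for some $j\ge2$. By (A.1), $SQ_i\in\mathcal P_{j-1}$ for $1\le i\le j-1$. Since $S1$ is constant, $S\mathcal P_{j-1}\subset\mathcal P_{j-1}$.

Suppose next that $S\mathcal P_j\subset\mathcal P_j$ for some $j\ge1$. By (A.1), $SR_j\in\mathcal P_{j+1}$, and so $S\mathcal P_{j+1}\subset\mathcal P_{j+1}$.

Hence $S$ preserves every $\mathcal P_j$. It is symmetric with respect to $w$ by Fubini's theorem, so $SQ_j=\lambda_jQ_j$. Comparing the coefficients of $x^j$ in (A.1) gives $(j+1)\lambda_{j+1}/(j+\alpha)=\lambda_j$, which is (4.2).

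If $\lambda_0=\lambda_1=0$, then all $\lambda_j$ vanish. The finite signed measure $k(x-u)w(x)w(u)\,dx\,du$ on $[-1,1]^2$ then annihilates all polynomials, and so $k=0$ a.e. ∎

*Proof of Lemma 4.2.* Fix $x\in(-1,1)$, and put $a=(1-\alpha)/2$ and $b=(1+\alpha)/2$. Substitute $u=(x+v)/(1+xv)$, symmetrize in $v$, and set $s=v^2$. This gives

$$\begin{aligned}
\int_{-1}^1|x-u|^{-\alpha}w_\alpha(u)\,du&=(1-x^2)^a\int_{-1}^1\frac{|v|^{-\alpha}w_\alpha(v)}{1+xv}\,dv\\
&=(1-x^2)^a\int_0^1\frac{s^{a-1}(1-s)^{b-1}}{1-x^2s}\,ds .
\end{aligned}$$

Since $a+b=1$, Euler's integral shows that the last expression equals

$$b_\alpha:=\Gamma(a)\Gamma(b)=\frac{\pi}{\cos(\pi\alpha/2)} .$$

The function $\int(x-u)|x-u|^{-\alpha}w_\alpha(u)\,du$ is odd and has derivative $(1-\alpha)b_\alpha$, so it equals $(1-\alpha)b_\alpha x$. Consequently,

$$\int_{-1}^1u\,|x-u|^{-\alpha}w_\alpha(u)\,du=\alpha b_\alpha x .$$

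This proves the lemma for $\alpha\neq0$. The case $\alpha=0$ follows by dominated convergence as $\alpha\to0$. ∎
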